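\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\oline}{\overline}
\renewcommand{\phi}{\varphi}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exs}[thm]{Examples}

\title{A Short Proof of the Bochner--Schwartz Theorem\\ for Involutive Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
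An involutive cone is an open convex cone $\Omega$ that is stable under a
linear involution. Its test functions form a commutative $*$-algebra, and a
distribution is positive definite if it is a positive functional on this
algebra. Neeb and \'Olafsson proved that every $1$-bounded positive definite
distribution on $\Omega$ is the Fourier--Laplace transform of a unique positive
measure. We give a short proof of their theorem from textbook functional
analysis. It needs neither the Dixmier--Malliavin Theorem nor an abstract
Plancherel Theorem. We also include a direct proof of their result on reflection
positivity of the complementary series of the conformal group.
\end{abstract}

\section*{Introduction}

The Bochner--Schwartz Theorem identifies the positive definite distributions on
$\R^n$ with the Fourier transforms of tempered positive measures
(\cite[\S VII.9]{Schw73}). Reflection positivity calls for a version in which
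the group $\R^n$ is replaced by a half space, or by any open convex cone
$\Omega$ with an involution. For functions, integral representations of this
kind can be found in \cite{BCR84} and \cite{Sh84}. For distributions, the result
is the Generalized Bochner--Schwartz Theorem of Neeb and \'Olafsson
\cite[Thm.~4.11]{NO14}, which is the subject of this note.

The proof in \cite{NO14}, the only one we know in this generality, has three
substantial ingredients. The Dixmier--Malliavin Theorem \cite{DM78} is extended
to open semigroups, so that every test function becomes a sum of convolution
products. The spectrum of the enveloping $C^*$-algebra of $\cD(\Omega)$ is shown
to be homeomorphic to a closed cone $\hat\Omega$, by way of the strict topology
on the multiplier algebra. The measure is then supplied by the abstract
Plancherel Theorem for non-degenerate kernels \cite[Thm.~VI.1.6]{Ne00}.

We dispense with all three by working with inequalities between functions on
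$\hat\Omega$. Instead of factorizing a test function, we majorize its
Fourier--Laplace transform, and a majorant can simply be written down as a series
of rescaled copies of one bump function. We also observe that
$\hat\phi\geq0$ implies $D(\phi)\geq0$. This is a pointwise statement about
characters, so the topology of the spectrum plays no role. These two facts turn
$D$ into a positive functional on a space of functions, and such a functional is
an integral. Apart from elementary distribution theory, we use only the theorems
of Hahn--Banach and Stone--Weierstrass, the Riesz Representation Theorem, and
Gelfand's theorem on commutative $C^*$-algebras.

The individual ideas have classical sources. Gelfand theory is the standard
approach to Bochner's Theorem (\cite{CG47}). The passage from positivity on
squares to positivity on non-negative transforms is the strategy of Gelfand and
Vilenkin for the group $\R^n$ (\cite[Ch.~II]{GV64}), and rescaled bump functions
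are the usual means of proving temperedness in that case. The extension argument
that produces the measure is the one of M.~Riesz and Haviland for the moment
problem (\cite{Ha36}), as developed by Choquet for adapted spaces
(\cite[Thm.~34.6]{Ch69}); we carry it out in full. What we add is the majorant
lemma for cones and the observation that, with it, these tools suffice.

Section~\ref{sec:1} contains two lemmas on Fourier--Laplace transforms, and
Section~\ref{sec:2} the proof of the main result (Theorem~\ref{thm:main}).
Section~\ref{sec:3} is independent of both. It treats the other principal result
of \cite{NO14}, the reflection positivity of the complementary series.

\subsection*{Notation}

We write $\cD(M)=C_c^\infty(M,\C)$. As in \cite{NO14}, distributions are
continuous \emph{antilinear} functionals on $\cD(M)$, and scalar products are
linear in the first argument. The translate $\phi(\cdot-s)$ is denoted
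$\delta_s*\phi$, and $\partial_v$ is the derivative in the direction $v$.

\section{Fourier--Laplace transforms on involutive cones}\label{sec:1}

In this section $V$ is a normed real vector space of dimension $n<\infty$ with a
Haar measure $dx$, $\tau$ is a linear involution of $V$, and
$\Omega\subseteq V$ is a non-empty open convex cone invariant under
$x^\sharp:=-\tau(x)$. Convolution and $\phi^\sharp(x):=\oline{\phi(x^\sharp)}$
make $\cD(\Omega)$ a commutative $*$-algebra.

\subsection{The dual cone}

\begin{defn}
Let $V_c^*$ be the real vector space of all $\R$-linear maps
$\alpha\colon V\to\C$ with $\alpha(x^\sharp)=\oline{\alpha(x)}$, with the
operator norm $|\alpha|$. We consider the closed convex cone
\[ \hat\Omega:=\{\alpha\in V_c^*\colon \re\alpha\geq0\text{ on }\Omega\}. \]
Since $2\re\alpha(x)=\alpha(x+x^\sharp)$, it is equivalent to require
$\alpha(x)\geq0$ for all $x=x^\sharp\in\Omega$. The \emph{Fourier--Laplace
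transform} of $\phi\in\cD(\Omega)$ is the continuous function
\[ \hat\phi(\alpha):=\int_\Omega\phi(x)e^{-\alpha(x)}\,dx,
   \qquad\alpha\in\hat\Omega. \]
\end{defn}

For $v\in V$ and $s\in\Omega$ we have $|\hat\phi|\leq\|\phi\|_1$ and
\[ \hat{\phi*\psi}=\hat\phi\,\hat\psi,\quad
   \hat{\phi^\sharp}=\oline{\hat\phi},\quad
   \hat{\partial_v\phi}(\alpha)=\alpha(v)\hat\phi(\alpha),\quad
   \hat{\delta_s*\phi}(\alpha)=e^{-\alpha(s)}\hat\phi(\alpha). \]
By the third formula, $\hat\phi$ is \emph{rapidly decreasing}, i.e.,
$|\alpha|^N\hat\phi(\alpha)$ is bounded on $\hat\Omega$ for every $N\geq0$.

\begin{lem}\label{lem:unique}
Let $\nu$ be a complex Radon measure on $\hat\Omega$, not necessarily finite.
If every $\hat\phi$ is $\nu$-integrable with integral $0$, then $\nu=0$.
\end{lem}

\begin{proof}
The transforms form a conjugation invariant subalgebra of $C_0(\hat\Omega)$.
It separates points and has no common zero, because the functions
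$e^{-\alpha}$ on $\Omega$ are distinct and non-zero. By Stone--Weierstrass it is
dense. Each finite measure $\hat\psi\nu$ annihilates it, so $\hat\psi\nu=0$.
As the $\hat\psi$ have no common zero, $\nu=0$.
\end{proof}

\subsection{Majorants}

Choose $0\leq\beta\in\cD(\Omega)$ with integral $1$ and support in the ball
$\|x\|\leq\frac14$, and put
\[ \beta_k(x):=k^n\beta(kx),\qquad \rho_k:=\beta_k^\sharp*\beta_k,
   \qquad k=1,2,\ldots \]
Then $\rho_k(x)=k^n\rho_1(kx)$, and all $\rho_k$ are supported in the compact
set $K:=[0,1]\cdot\supp\rho_1$, which satisfies $\Omega+K\subseteq\Omega$.
In particular, $\rho_k*\phi\to\phi$ in $\cD(\Omega)$ for every $\phi$.
Since $|e^{-z}-1|\leq|z|$ for $\re z\geq0$, we have
$|\hat\beta(\alpha)|\geq\frac34$ for $|\alpha|\leq1$. From
$\hat\rho_k(\alpha)=|\hat\beta(\alpha/k)|^2$ we therefore get
\begin{equation}\label{eq:bump}
 \hat\rho_k\geq0\ \text{ on }\hat\Omega,\qquad
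 \hat\rho_k(\alpha)\geq\tfrac12\ \text{ for }|\alpha|\leq k.
\end{equation}

\begin{defn}
Fix a point $a=a^\sharp\in\Omega$. Let $\cF$ be the set of continuous functions
$f\colon\hat\Omega\to\R$ such that $e^{t\alpha(a)}f(\alpha)$ is rapidly
decreasing for some $t>0$.
\end{defn}

As $\alpha(a)\geq0$, the number $t$ may be decreased, so $\cF$ is a vector
space. It contains $C_c(\hat\Omega,\R)$, and with $f$ it contains $|f|$ and
$|\alpha|f$. It also contains every real-valued $\hat\phi$. Indeed, for small
$t>0$ the function $\delta_{-ta}*\phi$ still lies in $\cD(\Omega)$, and its
transform is $e^{t\alpha(a)}\hat\phi(\alpha)$.

\begin{lem}[Majorant Lemma]\label{lem:major}
For every $f\in\cF$ there exists $\gamma\in\cD(\Omega)$ with
$|f|\leq\hat\gamma$.
\end{lem}

\begin{proof}
With $t$ as in the definition of $\cF$ and $\sup\emptyset=0$, put
\[ M_k:=\sup_{k-1\leq|\alpha|\leq k}e^{t\alpha(a)}|f(\alpha)|,\qquad
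   \gamma:=2\sum_{k=1}^\infty M_k\,\delta_{ta}*\rho_k. \]
We have $M_k=O(k^{-N})$ for every $N$, while the derivatives of order $m$ of
$\rho_k$ are uniformly $O(k^{n+m})$. All terms are supported in the compact
subset $ta+K$ of $\Omega$, so the series converges in $\cD(\Omega)$.
For $k-1\leq|\alpha|\leq k$, \eqref{eq:bump} gives
$\hat\gamma(\alpha)\geq2M_ke^{-t\alpha(a)}\hat\rho_k(\alpha)\geq|f(\alpha)|$.
\end{proof}

\section{The Generalized Bochner--Schwartz Theorem}\label{sec:2}

In this section we keep the preceding notation. We first show that a $1$-bounded
positive definite distribution is positive on non-negative transforms, and then
construct the measure.

\subsection{Positive definite distributions}

\begin{defn}
A distribution $D\in\cD'(\Omega)$ is \emph{positive definite} if
$D(\phi^\sharp*\phi)\geq0$ for all $\phi\in\cD(\Omega)$. It is
\emph{$1$-bounded} if, in addition,
\[ |D(\phi^\sharp*\psi*\phi)|\leq\|\psi\|_1D(\phi^\sharp*\phi)
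   \quad\text{for}\quad\phi,\psi\in\cD(\Omega). \]
Put $(\phi*D)(\psi):=D(\phi^\sharp*\psi)$, and let $\cH_D$ be the completion of
$\cD(\Omega)*D$ with respect to the scalar product
$\la\phi*D,\psi*D\ra:=D(\phi^\sharp*\psi)$. It is a space of distributions via
$E(\psi):=\la E,\psi*D\ra$, and $s\in\Omega$ acts on distributions by
$(\pi_D(s)E)(\psi):=E(\delta_{s^\sharp}*\psi)$.
\end{defn}

The next proposition uses Gelfand's theorem in the following form
(\cite[Ch.~2]{Mu90}). If $\cA\subseteq B(\cH)$ is a commutative $C^*$-algebra,
then its characters, i.e., the non-zero homomorphisms $\chi\colon\cA\to\C$, are
contractive and preserve $*$. An element $A\in\cA$ is a positive operator if
$\chi(A)\geq0$ for all characters $\chi$.

\begin{prop}\label{prop:pos}
Let $D$ be positive definite and $1$-bounded. If $\phi\in\cD(\Omega)$ satisfies
$\hat\phi\geq0$ on $\hat\Omega$, then $D(\phi)\geq0$.
\end{prop}

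\begin{proof}
For $\psi,\xi\in\cD(\Omega)$, $1$-boundedness gives
\[ \|(\xi*\psi)*D\|^2=D(\psi^\sharp*\xi^\sharp*\xi*\psi)
   \leq\|\xi\|_1^2\,\|\psi*D\|^2. \]
Thus $\pi(\xi)(\psi*D):=(\xi*\psi)*D$ defines a $*$-representation of
$\cD(\Omega)$ on $\cH_D$ with $\|\pi(\xi)\|\leq\|\xi\|_1$. Let $\chi$ be a
character of the norm closure of its range, and put $\omega:=\chi\circ\pi$.
We claim that $\omega$ is evaluation of the transform at a point of
$\hat\Omega$.

Choose $\psi$ with $\omega(\psi)=1$ and put $\alpha(v):=\omega(\partial_v\psi)$.
Applying $\omega$ to $\partial_v\xi*\psi=\xi*\partial_v\psi$ yields
$\omega(\partial_v\xi)=\alpha(v)\omega(\xi)$ for all $\xi$, and hence
\[ \omega(e^\alpha\partial_v\xi)
   =\omega(\partial_v(e^\alpha\xi))-\alpha(v)\omega(e^\alpha\xi)=0. \]
A distribution with zero gradient on the connected set $\Omega$ is constant, so
$\omega(\xi)=c\int\xi e^{-\alpha}\,dx$ for some $c\in\C$. Here $c=1$, because
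$\omega(\psi*\psi)=\omega(\psi)=1$. The relation
$\omega(\xi^\sharp)=\oline{\omega(\xi)}$ means that
$e^{-\alpha(x^\sharp)}=e^{-\oline{\alpha(x)}}$ on $\Omega$, and differentiation
shows $\alpha\in V_c^*$. The bound $|\omega(\xi)|\leq\|\xi\|_1$ means that
$|e^{-\alpha}|\leq1$ on $\Omega$. So $\alpha\in\hat\Omega$, which proves the
claim.

Consequently $\chi(\pi(\phi))=\hat\phi(\alpha)\geq0$ for every $\chi$. Thus
$\pi(\phi)$ is a positive operator, and
\[ D(\phi)=\lim_kD(\rho_k*\phi)
   =\lim_k\la\beta_k*D,\pi(\phi)(\beta_k*D)\ra\geq0.\qedhere \]
\end{proof}

\subsection{The integral representation}

\begin{thm}[Generalized Bochner--Schwartz Theorem]\label{thm:main}
Let $\tau$ be a linear involution of the finite-dimensional real vector space
$V$, let $\Omega\subseteq V$ be an open convex cone invariant under $-\tau$, and
let $D\in\cD'(\Omega)$ be positive definite and $1$-bounded.
\begin{description}
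\item[\rm(a)] There is exactly one positive Radon measure $\mu$ on $\hat\Omega$
for which all $\hat\phi$ are integrable and
\[ D(\phi)=\int_{\hat\Omega}\oline{\hat\phi(\alpha)}\,d\mu(\alpha)
   \quad\text{for}\quad\phi\in\cD(\Omega). \]
In other words, $D=\int_{\hat\Omega}e^{-\oline\alpha}\,d\mu(\alpha)$ as a weak
integral in $\cD'(\Omega)$.
\item[\rm(b)] The assignment $\phi*D\mapsto\hat\phi$ extends to a unitary map
$W\colon\cH_D\to L^2(\hat\Omega,\mu)$. Each $\pi_D(s)$, $s\in\Omega$, is a
contraction of $\cH_D$, which $W$ transforms into multiplication by
$e_{-s}(\alpha):=e^{-\alpha(s)}$.
\end{description}
\end{thm}

\begin{proof}
(a) Let $\cE\subseteq\cF$ be the space of real-valued transforms $\hat\phi$.
By Proposition~\ref{prop:pos}, applied to $\pm\phi$, the relation $\hat\phi=0$
implies $D(\phi)=0$. So $\ell(\hat\phi):=D(\phi)$ is a well-defined $\R$-linear
map on $\cE$, and $\ell(h)\geq0$ for $h\geq0$. By Lemma~\ref{lem:major}, every
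element of $\cE$ is a difference of non-negative ones, so $\ell$ is real-valued.
By the same lemma,
\[ p(f):=\inf\{\ell(h)\colon f\leq h\in\cE\} \]
is finite on $\cF$. It is sublinear and equals $\ell$ on $\cE$, so Hahn--Banach
extends $\ell$ to a linear functional $\ell\leq p$ on $\cF$. The extension is
positive, because $f\geq0$ implies $\ell(-f)\leq p(-f)\leq0$. On
$C_c(\hat\Omega,\R)$ it is therefore given by a positive Radon measure $\mu$.

Take cutoff functions $0\leq c_k\nearrow1$ in $C_c(\hat\Omega,\R)$ with
$c_k(\alpha)=1$ for $|\alpha|\leq k$. For $0\leq f\in\cF$ we have
\[ 0\leq\ell(f)-\int c_kf\,d\mu=\ell((1-c_k)f)
   \leq\frac1k\,\ell(|\alpha|f)\longrightarrow0. \]
Monotone convergence and a splitting into positive and negative parts show that
\begin{equation}\label{eq:int}
 \cF\subseteq L^1(\mu)\qquad\text{and}\qquad
 \ell(f)=\int f\,d\mu\quad\text{for}\quad f\in\cF.
\end{equation}
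Now write $\phi=\phi_1+i\phi_2$ with $\phi_j^\sharp=\phi_j$. Then
$\hat\phi_j\in\cE$, and
$D(\phi)=\ell(\hat\phi_1)-i\ell(\hat\phi_2)=\int\oline{\hat\phi}\,d\mu$.
Uniqueness is Lemma~\ref{lem:unique}, applied to the difference of two such
measures.

(b) By (a), $\la\phi*D,\psi*D\ra=\int\hat\phi\,\oline{\hat\psi}\,d\mu$, so $W$
is a well-defined isometry. If $f\in L^2(\mu)$ is orthogonal to its range, then
Lemma~\ref{lem:unique} with $\nu=\oline f\mu$ gives $f=0$. Hence $W$ is unitary.
Finally, for $E\in\cH_D$ and $\psi\in\cD(\Omega)$,
\[ (\pi_D(s)E)(\psi)=\la WE,\oline{e_{-s}}\,\hat\psi\ra
   =\la e_{-s}WE,\hat\psi\ra. \]
Thus $\pi_D(s)E=W^{-1}(e_{-s}WE)$, and $|e_{-s}|\leq1$.
\end{proof}

\begin{exs}
(a) Let $\tau=\id$ and $\Omega=V$, so that $\hat\Omega=iV^*$. If $D$ is positive
definite, then so is the function $x\mapsto D(\delta_x*\phi^\sharp*\phi)$ on the
group $V$. It is therefore bounded by its value at $0$, and integration against
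$\oline\psi$ shows that $D$ is $1$-bounded. As $D$ has finite order on $K$,
\eqref{eq:bump} gives
$\mu(\{|\alpha|\leq k\})\leq2D(\rho_k)=O(k^N)$ for some $N$. So $\mu$ is
tempered, and the classical theorem is recovered. For general cones, the
measures that occur are discussed in \cite[Lemma~D.1]{NO15}.

(b) Let $\tau=-\id$, so that every $\alpha\in\hat\Omega$ is real. Given a
compact set $C\subseteq\Omega$, choose $t,\varepsilon>0$ such that $\Omega$
contains the $\varepsilon$-neighborhood of $C-ta$. For $z\in C+iV$ we then have
$|e^{-\alpha(z)}|\leq e^{-t\alpha(a)-\varepsilon|\alpha|}$, and the right hand
side belongs to $\cF$. By \eqref{eq:int}, the Laplace transform
$\int e^{-\alpha(z)}\,d\mu(\alpha)$ is holomorphic on $\Omega+iV$, and by
Fubini's Theorem it represents $D$. This is \cite[Thm.~4.13]{NO14}.
\end{exs}

\section{Reflection positivity for the complementary series}\label{sec:3}

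In this section we prove \cite[Thm.~6.7]{NO14}. Its analytic content is the
reflection positivity of $\|x\|^{-s}$, which goes back to Lopes and Mari\c s
\cite{LM08} and to Frank and Lieb \cite{FL10,FL11}. Frank and Lieb use a contour
deformation or Gegenbauer polynomials, while \cite{NO14} uses the Wallach set and
a propagation theorem for holomorphic kernels. We use only Gamma and Gaussian
integrals, in a variant of the classical computation of the Gamma function of
the light cone (cf.\ \cite[Ch.~VII]{FK94}).

\subsection{The kernel on the half space}

For $y=(y_0,\ldots,y_{n-1})\in\R^n$ put
$\tilde y:=(-y_0,y_1,\ldots,y_{n-1})$, and let $\R^n_+:=\{y\colon y_0>0\}$.

\begin{lem}\label{lem:kernel}
If $s>0$ and $s\geq n-2$, then the kernel $\|\tilde y-z\|^{-s}$ is positive
definite on $\R^n_+$.
\end{lem}

\begin{proof}
For $\lambda>0$ and $\re\zeta>0$ we have, with the principal branch,
\begin{equation}\label{eq:gamma}
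 \Gamma(\lambda)\zeta^{-\lambda}=\int_0^\infty e^{-t\zeta}t^{\lambda-1}\,dt.
\end{equation}
For $n=1$, take $\zeta=y+z$ and $\lambda=s$. For $n\geq2$, put $\lambda:=s/2$,
$m:=(n-2)/2\leq\lambda$ and
\[ \zeta:=(y_0+iy_1)+\oline{(z_0+iz_1)},\qquad
   w:=(y_j-z_j)_{j\geq2}\in\R^{n-2}. \]
Then $\|\tilde y-z\|^2=\zeta\cdot(\oline\zeta+\|w\|^2/\zeta)$. The two factors
have positive real parts and opposite arguments. Applying \eqref{eq:gamma} to
the second one gives
\[ \Gamma(\lambda)\|\tilde y-z\|^{-s}
   =\int_0^\infty e^{-t\oline\zeta}\cdot\zeta^{-(\lambda-m)}\cdot
    \big(\zeta^{-m}e^{-t\|w\|^2/\zeta}\big)\,t^{\lambda-1}\,dt. \]
For $r\geq0$ and $\xi\in\R^{n-2}$, the kernels $e^{-r\oline\zeta}$ and
$e^{-r\zeta+i\la\xi,w\ra}$ have the form $h(y)\oline{h(z)}$. So all three
factors under the integral are positive definite: the first directly, the second
by \eqref{eq:gamma} (it is $1$ if $\lambda=m$), and the third because
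\[ \zeta^{-m}e^{-t\|w\|^2/\zeta}
   =\pi^{-m}\int_{\R^{n-2}}e^{-\zeta\|\xi\|^2+2i\sqrt t\,\la\xi,w\ra}\,d\xi. \]
Products and positive integrals of positive definite kernels are positive
definite.
\end{proof}

\subsection{The distribution vector}

We recall the standard model of the complementary series
(\cite[Sect.~7.5]{vD09}). The group $G=\mathrm O^+_{1,n+1}(\R)$ acts on $\bS^n$
by $g(1,x)=J_g(x)^{-1}(1,g.x)$, where $J_g>0$. Its Jacobian with respect to the
surface measure $dx$ is $J_g^n$, and
$1-\la g.x,g.y\ra=J_g(x)J_g(y)(1-\la x,y\ra)$. For $0\leq s<n$ put
\[ Q(x,y):=(1-\la x,y\ra)^{-s/2},\qquad
   (Qf)(x):=\int_{\bS^n}Q(x,y)f(y)\,dy. \]
The space $\cH_s$ is the Hausdorff completion of $C^\infty(\bS^n)$ for
$\la f,h\ra:=\int f\,\oline{Qh}\,dx$, and $G$ acts unitarily by
$\pi_s(g)f:=J_{g^{-1}}^{n-s/2}\cdot(f\circ g^{-1})$. A change of variables gives
\begin{equation}\label{eq:cov}
 Q(\pi_s(g)^{-1}f)(x)=J_g(x)^{s/2}(Qf)(g.x).
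\end{equation}
For $s=0$ this is the trivial representation on $\C$. For $0<s<n$, the operator
$Q$ acts on spherical harmonics of degree $k$ by a fixed positive multiple of
$\Gamma(k+\frac s2)/\Gamma(k+n-\frac s2)$ (\cite{Be93}). Thus $\cH_s$ is the
Sobolev space of order $(s-n)/2$, and its Fr\'echet space of smooth vectors is
$C^\infty(\bS^n)$. In particular,
\[ \delta_x(f):=\oline{(Qf)(x)} \]
is a distribution vector, i.e., a continuous antilinear functional on the smooth
vectors. It is the delta measure of \cite{NO14}, where $f$ is identified with the
measure $(Qf)\,dx$. For $\phi\in\cD(G)$ we write
$(\pi_s^{-\infty}(\phi)\delta_x)(f):=\int_G\phi(g)\delta_x(\pi_s(g)^{-1}f)\,dg$.

Let $\sigma\in G$ be the reflection changing the sign of $x_0$, and put
$\theta:=\pi_s(\sigma)$. Let $\bS^n_+$ be the hemisphere $x_0>0$, and let $S^0$
be the interior of the semigroup $\{g\in G\colon g.\bS^n_+\subseteq\bS^n_+\}$.

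\begin{thm}\label{thm:rp}
Let $s=0$ or $\max(0,n-2)\leq s<n$, and let $x\in\bS^n$ with $\sigma.x=x$. Then
$(\pi_s,\cH_s,\delta_x)$ is a reflection positive distribution cyclic
representation. That is, $\delta_x$ is fixed by $\theta$, the space
$\pi_s^{-\infty}(\cD(G))\delta_x$ is dense in $\cH_s$, and
$\la\theta f,f\ra\geq0$ on the closure of $\pi_s^{-\infty}(\cD(S^0))\delta_x$.
\end{thm}

\begin{proof}
The case $s=0$ is trivial, so let $s>0$. Since $J_\sigma=1$, \eqref{eq:cov}
shows that $\theta$ fixes $\delta_x$.

The orbit map $q(g):=g.x$ is a surjective submersion $G\to\bS^n$. By integration
over its fibers, the image of the measure $\phi(g)J_g(x)^{s/2}\,dg$ has a smooth
density $\phi^\flat$ supported in $q(\supp\phi)$. By a partition of unity, every
smooth function on $\bS^n$ arises in this way. From \eqref{eq:cov} we get
\[ (\pi_s^{-\infty}(\phi)\delta_x)(f)
   =\int_G\phi(g)J_g(x)^{s/2}\,\oline{(Qf)(g.x)}\,dg=\la\phi^\flat,f\ra. \]
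So $\pi_s^{-\infty}(\phi)\delta_x=\phi^\flat$, and the density assertion follows.

The set $q(S^0)$ is open and lies in the closed hemisphere, hence in $\bS^n_+$.
For $\phi\in\cD(S^0)$, the function $f:=\phi^\flat$ is therefore supported in
$\bS^n_+$, and
\[ \la\theta f,f\ra
   =\int_{\bS^n_+}\int_{\bS^n_+}f(y)\oline{f(z)}\,Q(\sigma.y,z)\,dy\,dz. \]
The stereographic map $\eta(y):=(1+\|y\|^2)^{-1}(2y,1-\|y\|^2)$ sends $\R^n_+$
onto $\bS^n_+$ and satisfies
\[ Q(\sigma.\eta(y),\eta(z))
   =2^{-s/2}(1+\|y\|^2)^{s/2}\,\|\tilde y-z\|^{-s}\,(1+\|z\|^2)^{s/2}. \]
By Lemma~\ref{lem:kernel}, the continuous kernel $Q(\sigma.y,z)$ is positive
definite on $\bS^n_+$. Hence $\la\theta f,f\ra\geq0$, and this inequality passes
to the closure.
\end{proof}

\begin{thebibliography}{Schw73}

\bibitem[Be93]{Be93} Beckner, W., {\it Sharp Sobolev inequalities on the sphere
and the Moser--Trudinger inequality}, Ann. of Math. {\bf 138} (1993), 213--242

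\bibitem[BCR84]{BCR84} Berg, C., J.~P.~R. Christensen, and P. Ressel,
``Harmonic Analysis on Semigroups,'' Graduate Texts in Math. {\bf 100},
Springer, 1984

\bibitem[CG47]{CG47} Cartan, H., and R. Godement, {\it Th\'eorie de la dualit\'e
et analyse harmonique dans les groupes ab\'eliens localement compacts},
Ann. Sci. \'Ecole Norm. Sup. {\bf 64} (1947), 79--99

\bibitem[Ch69]{Ch69} Choquet, G., ``Lectures on Analysis, Vol.~II,''
Benjamin, 1969

\bibitem[vD09]{vD09} van Dijk, G., ``Introduction to Harmonic Analysis and
Generalized Gelfand Pairs,'' de Gruyter, 2009

\bibitem[DM78]{DM78} Dixmier, J., and P. Malliavin, {\it Factorisations de
fonctions et de vecteurs ind\'efiniment diff\'erentiables}, Bull. Sci. Math.
{\bf 102} (1978), 305--330

\bibitem[FK94]{FK94} Faraut, J., and A. Kor\'anyi, ``Analysis on Symmetric
Cones,'' Oxford University Press, 1994

\bibitem[FL10]{FL10} Frank, R.~L., and E.~H. Lieb, {\it Inversion positivity and
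the sharp Hardy--Littlewood--Sobolev inequality}, Calc. Var. Partial
Differential Equations {\bf 39} (2010), 85--99

\bibitem[FL11]{FL11} ---, {\it Spherical reflection positivity and the
Hardy--Littlewood--Sobolev inequality}, Contemp. Math. {\bf 545} (2011), 89--102

\bibitem[GV64]{GV64} Gelfand, I.~M., and N.~Ya. Vilenkin, ``Generalized
Functions, Vol.~4,'' Academic Press, 1964

\bibitem[Ha36]{Ha36} Haviland, E.~K., {\it On the momentum problem for
distribution functions in more than one dimension II}, Amer. J. Math. {\bf 58}
(1936), 164--168

\bibitem[LM08]{LM08} Lopes, O., and M. Mari\c s, {\it Symmetry of minimizers for
some nonlocal variational problems}, J. Funct. Anal. {\bf 254} (2008), 535--592

\bibitem[Mu90]{Mu90} Murphy, G.~J., ``$C^*$-Algebras and Operator Theory,''
Academic Press, 1990

\bibitem[Ne00]{Ne00} Neeb, K.-H., ``Holomorphy and Convexity in Lie Theory,''
de Gruyter, 2000

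\bibitem[NO14]{NO14} Neeb, K.-H., and G. \'Olafsson, {\it Reflection positivity
and conformal symmetry}, J. Funct. Anal. {\bf 266} (2014), 2174--2224;
arXiv:1206.2039

\bibitem[NO15]{NO15} ---, {\it Reflection positive one-parameter groups and
dilations}, Complex Anal. Oper. Theory {\bf 9} (2015), 653--721;
arXiv:1312.6161

\bibitem[Schw73]{Schw73} Schwartz, L., ``Th\'eorie des distributions,''
Hermann, 1973

\bibitem[Sh84]{Sh84} Shucker, D.~S., {\it Extensions and generalizations of a
theorem of Widder and the theory of symmetric local semigroups}, J. Funct. Anal.
{\bf 58} (1984), 291--309

\end{thebibliography}
\end{document}
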